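\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{(\mathbb{R},\cdot)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sour}{\mathsf{s}}
\newcommand{\tar}{\mathsf{t}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\then}{\Rightarrow}

\begin{document}

\title{An elementary integration of VB-algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bursztyn, Cabrera and del Hoyo
that the source-simply-connected integration of a VB-algebroid is a
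VB-groupoid. It rests on a first-order test for vector bundles, which
passes from a Lie algebroid to its groupoid by right translation. The
only substantial results used are Lie's second theorem and the inverse
function theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Geometric structures on Lie groupoids, such as multiplicative
foliations and Poisson or Dirac structures, are often constructed by
integrating infinitesimal data. These structures are expressed through
vector bundles, so one needs to integrate the bundles as well. The
relevant objects are {\em VB-groupoids} and {\em VB-algebroids}
\cite{GM,Mac}, modelled on tangent and cotangent bundles.

The basic result relating them is due to Bursztyn, Cabrera and del Hoyo
\cite[Thm.~4.3.4]{BCdH}. Given a VB-algebroid whose total algebroid
$\Omega$ is integrable, it provides a unique VB-groupoid structure on
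the source-simply-connected integration $\Gamma$ of $\Omega$ that
differentiates to the given one. The purpose of this paper is to give a
simpler proof of this result, restated as Theorem~\ref{thm:main}.

The earlier proofs begin by integrating the scalar multiplication of
$\Omega$ to an action $h$ of the monoid $\Rm$ on $\Gamma$, and so does
ours. The difficulty is to show that $h$ is the scalar multiplication of
a vector bundle. In \cite{BCdH} this is done with the characterization
of vector bundles by Grabowski and Rotkiewicz \cite{GR1}. One makes the
vertical bundle of $h$ into a VB-groupoid and compares its Lie algebroid
with $\Omega$, which involves tangent groupoids and algebroids, the
canonical involution, and non-transverse fibred products in both
categories. The shortest earlier proof we know is that of Bruce,
Grabowska and Grabowski \cite[Thm.~4.5]{BGG}, who treat graded bundles
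of any degree. They regard $\Gamma$ as a graded bundle and read off its
degree from its tangent bundle. This relies on the structure theorem of
\cite{GR2}, by which every $\Rm$-action admits homogeneous coordinates;
see \cite[Thm.~3.6]{GL} for a recent proof.

Our proof needs neither the auxiliary VB-groupoid nor the theorems of
\cite{GR1,GR2}. We consider the following condition on tangent vectors
$v$ at fixed points of an action:
$$
\dd h_\lambda(v)=O(\lambda^2)\quad\Longrightarrow\quad v=0.
$$
It says exactly that the Taylor coefficients of orders $0$ and $1$ of
the action contain a coordinate system, and such coordinates are
vector-bundle charts (Prop.~\ref{prop:test}). It also holds on a vector
space as soon as it holds on an invariant subspace and on the quotient.
A tangent space of $\Gamma$ is an extension of a tangent space of the
manifold of units by a fiber of $\Omega$, where the condition is
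evident, so it holds on $\Gamma$ (Prop.~\ref{prop:key}).

What we contribute is the use of this condition, which makes both steps
immediate. The idea of examining the action on tangent spaces of
$\Gamma$ is in \cite{BGG}, and a related criterion for Euler vector
fields is \cite[Thm.~2.2]{GR1}. Taking Taylor coefficients as
coordinates and extending charts by rescaling are devices from
\cite{GL,GR1,GR2}. The routine steps, namely Lemma~\ref{lem:IM}, the
integration of the action and the treatment of the source map of the
base groupoid, follow \cite{BCdH}. All of these are proved below.

\medskip
\noindent{\bf Organization.}
Section~\ref{sec:prelim} establishes the test for vector bundles.
Section~\ref{sec:VB} recalls VB-groupoids and VB-algebroids, and
Section~\ref{sec:Lie} proves the theorem.

\medskip
\noindent{\bf Notation and conventions.}
As in \cite{BCdH}, the symbols $\toto$ and $\then$ indicate Lie
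groupoids and Lie algebroids. Manifolds of units and source-fibers are
Hausdorff, but manifolds of arrows need not be, and neither need the
manifolds in Section~\ref{sec:prelim}. Units and zero sections are
regarded as submanifolds. For a Lie groupoid $\Gamma\toto E$ with source
$\sour$ and target $\tar$, we write $\Gamma^{(2)}$ for the composable
pairs and $A_\Gamma=\ker(\dd\sour)|_E$ for the Lie algebroid. A groupoid
map $\Phi$ induces the algebroid map $\Phi'=\dd\Phi|_{A_\Gamma}$.

Simply connected spaces are assumed connected. {\em Lie's second
theorem} \cite{MX}, \cite[Sec.~6.3]{MM} states that, when $\Gamma_1$ is
source-simply-connected, $\Phi\mapsto\Phi'$ is a bijection from
Lie-groupoid maps $\Gamma_1\to\Gamma_2$ to Lie-algebroid maps
$A_{\Gamma_1}\to A_{\Gamma_2}$.

\section{Preliminaries}\label{sec:prelim}

This section explains how to recognize a vector bundle from its scalar
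multiplication. No groupoids are involved.

\subsection{Actions and homotheties}

By an {\em action} on a manifold $D$ we mean a smooth map
$h:\R\times D\to D$, $(\lambda,z)\mapsto h_\lambda(z)$, with $h_1=\id$
and $h_\lambda h_\mu=h_{\lambda\mu}$. For $\lambda\neq0$ the map
$h_\lambda$ is a diffeomorphism. The points fixed by $h_0$ are fixed by
every $h_\lambda$, and they form the set $h_0(D)$. For any $U\subset D$
the set $h_0^{-1}(U)$ is invariant, since $h_0h_\lambda=h_0$.

Every vector bundle carries the action by its {\em homotheties}, i.e.,
by scalar multiplication. The next lemma is Euler's observation on
homogeneous functions (cf. \cite[Thm.~2.4]{GR1}).

\begin{lemma}\label{lem:euler}
A smooth map $\phi$ between vector bundles that commutes with
homotheties is a vector-bundle map. In particular, a vector-bundle
structure is determined by its homotheties.
\end{lemma}

\begin{proof}
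Since $\phi$ commutes with multiplication by $0$, it preserves zero
sections and maps fibers to fibers. On a fiber, differentiating
$\phi(\lambda v)=\lambda\phi(v)$ at $\lambda=0$ gives
$\phi(v)=\dd_0\phi(v)$, which is linear in $v$. For the last assertion
take $\phi=\id$.
\end{proof}

\subsection{A first-order test for vector bundles}

If $g$ is a fixed point of an action and $v\in T_gD$, then
$\lambda\mapsto\dd_gh_\lambda(v)$ is a smooth curve in the vector space
$T_gD$. We say that a smooth curve in a vector space is $O(\lambda^2)$
if its value and its velocity vanish at $\lambda=0$.

\begin{definition}
An action $h$ on $D$ is {\em nondegenerate} if, for every fixed point
$g$, the only $v\in T_gD$ with $\dd_gh_\lambda(v)=O(\lambda^2)$ is
$v=0$.
\end{definition}

\begin{example}\label{ex:vb}
The homotheties of a vector bundle $E\to M$ are nondegenerate, since
they act on $T_xE=T_xM\oplus E_x$, $x\in M$, by
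$(v_0,v_1)\mapsto(v_0,\lambda v_1)$. The restriction of a nondegenerate
action to an invariant embedded submanifold is nondegenerate. The action
$h_\lambda(z)=\lambda^2z$ on $\R$ is not.
\end{example}

\begin{proposition}\label{prop:test}
If $h$ is a nondegenerate action on $D$, then $h_0(D)$ is an embedded
submanifold and $h_0:D\to h_0(D)$ is a vector bundle with homotheties
$h$. (The rank and the dimension of the base may depend on the
component.)
\end{proposition}

\begin{proof}
Let $g$ be a fixed point, and let $f^1,\dots,f^n$ be coordinates on an
open set $U\ni g$. If $z\in h_0^{-1}(U)$, then $h_\lambda(z)\in U$ for
small $\lambda$, and the Taylor expansions
\begin{equation}\label{eq:taylor}
f^i(h_\lambda(z))=a^i(z)+\lambda\,b^i(z)+O(\lambda^2)
\end{equation}
define smooth functions $a^i,b^i$ on $h_0^{-1}(U)$. Replacing $z$ by
$h_\mu(z)$ shows that $a^i\circ h_\mu=a^i$ and
$b^i\circ h_\mu=\mu b^i$. Since mixed partial derivatives commute, we
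may differentiate \eqref{eq:taylor} at $z=g$ to get
$$
\dd_gf^i\big(\dd_gh_\lambda(v)\big)
=\dd_ga^i(v)+\lambda\,\dd_gb^i(v)+O(\lambda^2).
$$
By nondegeneracy, no $v\neq0$ is annihilated by all the covectors
$\dd_ga^i,\dd_gb^i$, so some $n$ of them form a basis of $T^*_gD$. The
corresponding functions, $r$ of which are among the $b^i$, define a map
$$
\psi:h_0^{-1}(U)\to\R^{n-r}\times\R^r,\qquad
\psi\, h_\lambda=\delta_\lambda\,\psi,
$$
where $\delta_\lambda(p,q)=(p,\lambda q)$. By the inverse function
theorem, $\psi$ is an open embedding on an open neighborhood
$W\subset U\cap h_0^{-1}(U)$ of $g$.

For $\lambda\neq0$ we have $\psi=\delta_\lambda^{-1}\psi\,h_\lambda$, so
$\psi$ is an open embedding on $h_\lambda^{-1}(W)$ as well. Any two
points of $V=h_0^{-1}(W)$ lie in $h_\lambda^{-1}(W)$ for small
$\lambda\neq0$. Hence $\psi|_V$ is an injective local diffeomorphism.
Its image is open and $\delta$-invariant, so it contains $(p,q)$ if and
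only if it contains $(p,0)$. Thus $\psi$ is an equivariant
diffeomorphism
$$
V\xrightarrow{\ \sim\ }B\times\R^r,\qquad
B\subset\R^{n-r}\ \text{open}.
$$
In this chart the fixed points form $B\times0$, and $h_0$ is the
projection. These charts cover $D$, because $z$ lies in the one built at
$g=h_0(z)$. The transition maps are equivariant, hence linear on fibers
by Lemma~\ref{lem:euler}. So the charts form a vector-bundle atlas.
\end{proof}

\section{VB-groupoids, VB-algebroids and their homotheties}
\label{sec:VB}

We recall the definitions in the form used in \cite{BCdH}, and extract
the one property of each that we need.

\subsection{VB-groupoids}

A {\em VB-groupoid} over a Lie groupoid $G\toto M$ is a Lie groupoid
$\Gamma\toto E$ with vector-bundle structures $\Gamma\to G$ and
$E\to M$, such that each of the five structure maps of $\Gamma$ is a
vector-bundle map over the corresponding map of $G$. Here
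$\Gamma^{(2)}\to G^{(2)}$ is a subbundle of
$\Gamma\times\Gamma\to G\times G$. Since the structure maps are linear,
every homothety of $\Gamma\to G$ is a groupoid map.

\subsection{VB-algebroids}

Consider a double vector bundle with core $C$, and its dual over $E$
(see \cite[Ch.~9]{Mac}):
$$
\begin{matrix}
\Omega&\to&E\\ \downarrow&&\downarrow\\ A&\to&M,
\end{matrix}
\qquad\qquad
\begin{matrix}
\Omega^*&\to&E\\ \downarrow&&\downarrow\\ C^*&\to&M.
\end{matrix}
$$
We write $\Omega_e$ for the fiber over $e\in E$. The homotheties
$\tilde h_\lambda$ of $\Omega\to A$ restrict to linear maps
$\Omega_e\to\Omega_{\lambda e}$. By the definition of the dual, the
homotheties $\bar h_\lambda$ of $\Omega^*\to C^*$ send $\Omega^*_e$ to
$\Omega^*_{\lambda e}$ and satisfy
\begin{equation}\label{eq:pairing}
\langle\bar h_\lambda(\xi),\tilde h_\lambda(\omega)\rangle
=\lambda\langle\xi,\omega\rangle,
\qquad \xi\in\Omega^*_e,\ \omega\in\Omega_e.
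\end{equation}

A Poisson structure on a vector bundle is {\em linear} if the bracket of
two fiberwise linear functions is linear, that of a linear and a basic
function is basic, and that of two basic functions is zero. A
Lie-algebroid structure $\Omega\then E$ is encoded by a linear Poisson
structure $\pi$ on $\Omega^*\to E$, through
\begin{equation}\label{eq:poisson}
\{X,Y\}=[X,Y],\qquad \{X,f\}=\rho(X)f.
\end{equation}
Here $\rho$ is the anchor, and sections $X,Y$ of $\Omega\to E$ and
functions $f$ on $E$ are viewed as functions on $\Omega^*$. One calls
$\Omega\then E$ a {\em VB-algebroid} if $\pi$ is also linear on
$\Omega^*\to C^*$. Its {\em base algebroid} $A\then M$ is the zero
section $A\subset\Omega$, with the structure of a Lie subalgebroid
\cite{GM}.

Let $\R\times\Omega\then\R\times E$ be the product of $\Omega$ with the
zero algebroid over $\R$. The next lemma is one direction of
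\cite[Thm.~3.4.3]{BCdH}. It is sometimes built into the definition of
VB-algebroids.

\begin{lemma}\label{lem:IM}
In a VB-algebroid, $\tilde h:\R\times\Omega\to\Omega$ is a Lie-algebroid
map.
\end{lemma}

\begin{proof}
Let $\lambda\neq0$. The homothety by $\lambda$ of a vector bundle pushes
a linear Poisson structure forward to $\lambda$ times itself, as one
sees on linear and basic functions. So, if $k$ denotes the homotheties
of $\Omega^*\to E$, the map $k_{1/\lambda}\bar h_\lambda$ preserves
$\pi$. By \eqref{eq:pairing} this map is the inverse transpose of
$\tilde h_\lambda$, and by \eqref{eq:poisson} it follows that
$\tilde h_\lambda$ is an automorphism of $\Omega\then E$.

A bundle map is a Lie-algebroid map exactly when pullback of forms
commutes with the algebroid differentials. Forms on $\R\times\Omega$ are
smooth families of forms on $\Omega$, and the differential $\dd_\Omega$
is applied for each $\lambda$ separately. So we need
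$\tilde h_\lambda^*\dd_\Omega\alpha=\dd_\Omega\tilde h_\lambda^*\alpha$
for all forms $\alpha$ and all $\lambda$. We have shown this for
$\lambda\neq0$, and both sides are continuous in $\lambda$.
\end{proof}

\section{Lie theory}\label{sec:Lie}

Throughout this section, $\Omega\then E$ is a VB-algebroid over
$A\then M$ with homotheties $\tilde h$, and $\Gamma\toto E$ is a Lie
groupoid with $A_\Gamma=\Omega$.

A VB-groupoid structure on $\Gamma$ over $G\toto M$ {\em differentiates}
to the given VB-algebroid if $A_G=A$ and the operations of $\Omega\to A$
are the derivatives of those of $\Gamma\to G$, i.e., $\Omega\to A$ is a
subbundle of $T\Gamma\to TG$. The homotheties $h$ of $\Gamma$ then
satisfy $h_\lambda'=\tilde h_\lambda$, which is how differentiation is
described in \cite[Sec.~4.1]{BCdH}.

\subsection{Nondegeneracy of multiplicative actions}

The following is the central step. It requires no assumption on the
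source-fibers.

\begin{proposition}\label{prop:key}
Let $h$ be an action on $\Gamma$ by groupoid maps such that
$h_\lambda'=\tilde h_\lambda$ for all $\lambda$. Then $h$ is
nondegenerate.
\end{proposition}

\begin{proof}
On the units, $h_\lambda$ is the base map of $\tilde h_\lambda$, that
is, the homothety of $E\to M$. So if $g$ is a fixed point of $h$, then
$x=\sour(g)$ and $y=\tar(g)$ lie in $M$. Right translation
$R_g:\sour^{-1}(y)\to\sour^{-1}(x)$ gives an exact sequence
$$
0\longrightarrow\Omega_y\xrightarrow{\ \dd R_g\ }T_g\Gamma
\xrightarrow{\ \dd\sour\ }T_xE\longrightarrow0.
$$
Both maps commute with $\dd h_\lambda$, because
$h_\lambda(\gamma g)=h_\lambda(\gamma)g$ and
$\sour\, h_\lambda=h_\lambda\,\sour$.

Suppose that $\dd_gh_\lambda(v)=O(\lambda^2)$. Then $\dd\sour(v)$ has
the same property, so it vanishes by Example~\ref{ex:vb}. Hence
$v=\dd R_g(\omega)$ for some $\omega\in\Omega_y$, and
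$\tilde h_\lambda(\omega)=O(\lambda^2)$ in $\Omega_y$. But the curve
$\lambda\mapsto\tilde h_\lambda(\omega)$ is linear in a fiber of
$\Omega\to A$, so having zero velocity at $\lambda=0$ it is constant.
Therefore $\omega=\tilde h_0(\omega)=0$, and $v=0$.
\end{proof}

\subsection{The integration theorem}

We can now prove \cite[Thm.~4.3.4]{BCdH}.

\begin{theorem}\label{thm:main}
Suppose that the total algebroid of a VB-algebroid $\Omega\then E$ over
$A\then M$ is integrable, and let $\Gamma\toto E$ be its
source-simply-connected integration. There is exactly one VB-groupoid
structure on $\Gamma\toto E$ that differentiates to the given
VB-algebroid. Its base $G\toto M$ is the source-simply-connected
integration of $A\then M$.
\end{theorem}

\begin{proof}
{\em The vector bundle.}
The product of $\Gamma$ with the unit groupoid $\R\toto\R$ is
source-simply-connected and has Lie algebroid $\R\times\Omega$. By
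Lemma~\ref{lem:IM} and Lie's second theorem, $\tilde h$ integrates to a
Lie-groupoid map $h:\R\times\Gamma\to\Gamma$. Each $h_\lambda$ is a
groupoid map with $h_\lambda'=\tilde h_\lambda$, so uniqueness in Lie's
second theorem gives $h_1=\id$ and $h_\lambda h_\mu=h_{\lambda\mu}$. By
Propositions~\ref{prop:key} and \ref{prop:test}, $G=h_0(\Gamma)$ is an
embedded submanifold and $\Gamma\to G$ is a vector bundle with
homotheties $h$.

\smallskip
{\em The base.}
As the fixed set of the groupoid map $h_0$, the submanifold $G$ is a
subgroupoid with units $M$. The map
$\sour|_G\circ h_0=h_0\circ\sour:\Gamma\to M$ is a submersion, hence so
is $\sour|_G$. For $x\in M$, the map $h_0$ retracts $\sour^{-1}(x)$ onto
$\sour^{-1}(x)\cap G$, which is therefore connected and simply
connected. Taking the vectors fixed by $\dd h_0$ in
$T_x\Gamma=T_xE\oplus\Omega_x$ gives
$$
T_xG=T_xM\oplus A_x.
$$
Every component of $G$ meets $M$, so the dimension of $G$ and the rank
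of $\Gamma\to G$ are constant. Thus $G\toto M$ is a
source-simply-connected Lie subgroupoid, and its Lie algebroid is the
subalgebroid $A\subset\Omega$.

\smallskip
{\em Compatibility.}
The submanifold $\Gamma^{(2)}$ of the vector bundle $\Gamma\times\Gamma$
is invariant under homotheties, with fixed set $G^{(2)}$. By
Example~\ref{ex:vb} and Proposition~\ref{prop:test} it is a vector
bundle over $G^{(2)}$, and by Lemma~\ref{lem:euler} it is a subbundle.
The structure maps of $\Gamma$ commute with homotheties, since each
$h_\lambda$ is a groupoid map. By Lemma~\ref{lem:euler} they are
vector-bundle maps over those of $G$, so $\Gamma$ is a VB-groupoid. The
inclusion $\Omega\hookrightarrow T\Gamma$ intertwines $\tilde h_\lambda$
with the homotheties $\dd h_\lambda$ of $T\Gamma\to TG$, so it is a
vector-bundle map by the same lemma. Hence $\Gamma$ differentiates to
the given VB-algebroid.

\smallskip
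{\em Uniqueness.}
The homotheties of any other such structure are groupoid maps
integrating the $\tilde h_\lambda$. They equal the $h_\lambda$ by Lie's
second theorem, so the two structures agree by Lemma~\ref{lem:euler}.
\end{proof}

We close by comparing Proposition~\ref{prop:test} with the general
results that it replaces.

\begin{remark}
The proof of the structure theorem for arbitrary actions in
\cite[Thm.~3.6]{GL} has several steps before coordinates can be written
down. One shows that the idempotent $h_0$ has locally constant rank,
that the Taylor coefficients of $\dd_gh_\lambda$ are mutually
annihilating projections, that only finitely many are non-zero, and that
the flat remainder vanishes. One then adapts a chart to the resulting
weight spaces. In the route of \cite{BGG} it still remains to determine
which weights occur on $\Gamma$. None of these steps appears above,
because Proposition~\ref{prop:key} supplies at the outset the one fact
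needed to choose coordinates.
\end{remark}

\begin{remark}
The criterion of \cite[Thm.~2.1]{GR1}, used in \cite{BCdH}, is {\em
regularity}: the curve $\lambda\mapsto h_\lambda(z)$ has non-zero
velocity at $\lambda=0$ whenever $z$ is not fixed. Since both conditions
characterize vector bundles, regularity and nondegeneracy are
equivalent, though we have not used this. Regularity concerns the points
away from the fixed set. Nondegeneracy is a linear condition on tangent
spaces at the fixed set, and this is why an exact sequence suffices to
check it.
\end{remark}

\end{document}
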